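# Gaussian Interference Channels with Feedback: Capacity to Second Order in the Cross Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-user Gaussian interference channel with noiseless output feedback is studied at fixed powers and small cross gains. For two users, every weighted sum capacity with positive weights is determined up to $O(\epsilon^3\log(1/\epsilon))$, where $\epsilon$ is the largest cross gain. The gain over treating interference as noise is an explicit term of order $\epsilon^2$. It is attained by a linear code in which each sender observes only its own receiver. No nonlinear code improves on it, even if all outputs are fed back to all senders. The converse shows that the correlation between two inputs of a good code is confined to a disc, whose boundary is traced by the linear code. For the symmetric channel, this closes the second-order gap between Kramer's code and the outer bound of Suh and Tse at every signal-to-noise ratio. The result extends to networks whose interference graph is a forest, and to the sum capacity of bipartite networks with equal powers.

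## I. Introduction

Suppose that $k$ senders communicate with $k$ receivers over a shared Gaussian medium, and that each sender observes the past outputs of its own receiver. Feedback lets the senders correlate their signals, and Kramer [1] showed how to exploit this with a linear code. For two users, Suh and Tse [2] characterized the capacity region to within two bits. The capacity itself remains open. In the symmetric case it is known on the curve $\mathsf{INR}=\mathsf{SNR}-\sqrt{2\,\mathsf{SNR}}$, where Kramer's code is optimal [3].

A constant gap says little when the interference is weak. Without feedback, the sum capacity in this regime is achieved by treating interference as noise [4]–[6], at a loss that is quadratic in the cross gains. The effect of feedback is of the same order. At this order the bounds of [1] and [2] disagree unless $\mathsf{SNR}=2$. As noted in [2], their outer bound permits arbitrary correlation between the senders, which feedback may not be able to create.

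In this paper we find how much correlation feedback can create under weak interference, and we use the answer to determine the capacity to second order.

First, we treat two users with arbitrary powers, complex cross gains and positive weights. For example, with equal powers $P$ and equal real cross gains $g$, the sum capacity is

$$2\log(1+P)+\frac{2P^2(2-P)}{(1+P)(2+P)}\,g^2+O\!\left(|g|^3\log\frac1{|g|}\right).$$

To leading order, the Suh–Tse bound overestimates the feedback gain by the factor $(2+P)^2/(8P)$.

Next, we give inner and outer bounds for any number of users. They agree to second order when the phases preferred by the different pairs of users are compatible. This is always so on a forest. It is also so for the sum rate of a bipartite network with equal powers, such as Wyner's linear cellular model [7].

We now relate these results to earlier work. Our code is of the Schalkwijk–Kailath type [8]. For two symmetric users it is a time-invariant form of Kramer's code [1], which extends that of Ozarow [9]. Its description as a stabilized linear system, with the power computed from a Lyapunov equation, is taken from Elia [10] and from Ardestanizadeh, Minero and Franceschetti [11]. Other codes and approximations for this channel appear in [12], [13].

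The new part is the converse. It starts from two known inequalities: an enhancement bound of the type used by Ozarow and Leung [14], and the dependence balance bound of Hekstra and Willems [15]. Dependence balance was applied to interference channels by Gastpar and Kramer [16] and by Tandon and Ulukus [17]. The difficulty is to evaluate it over non-Gaussian inputs, which Sula, Gastpar and Kramer [18] did for the multiple access channel by proving that Gaussian inputs are optimal. We instead use the fact that a good code has nearly Gaussian outputs, and we bound small mutual informations from below with the sharp constant.

Our results are asymptotic and do not give the exact capacity at a fixed nonzero cross gain. For general networks with three or more users, our two bounds can differ at second order.

Section II fixes the model. Sections III and IV prove the inner and outer bounds. Section V combines them for two users, and Section VI for larger networks. Section VII concludes, and two technical lemmas are proved in the appendices.

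## II. Definitions

At time $i\in\{1,\dots,n\}$ the channel outputs are

$$\mathbf Y_i=(I+G)\mathbf X_i+\mathbf Z_i .$$

Here $\mathbf X_i,\mathbf Y_i\in\mathbb C^k$, and the noise vectors $\mathbf Z_i\sim\mathcal{CN}(0,I)$ are i.i.d. and independent of the messages. The matrix $G=(g_{jl})$ of cross gains has zero diagonal, and $\epsilon=\max_{j,l}|g_{jl}|$.

Logarithms are natural. We write $A^*$ for the conjugate transpose, $|\cdot|$ for the Euclidean or operator norm, and $\|U\|=(\mathsf E|U|^2)^{1/2}$.

**Definition 1.** A code with *local feedback*, length $n$ and rates $R_1,\dots,R_k$ consists of

1. independent messages $M_j$, uniform on $\{1,\dots,\lceil e^{nR_j}\rceil\}$,
2. encoders $X_{ji}(M_j,Y_j^{i-1})$ with $\frac1n\sum_i\mathsf E|X_{ji}|^2\le P_j$, and
3. decoders $\hat M_j(Y_j^n)$.

With *global feedback*, $X_{ji}$ may depend on $M_j$ and on all past outputs $\mathbf Y^{i-1}$.

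**Definition 2.** A rate vector is achievable if some sequence of codes with these rates has vanishing error probability. Given weights $\mu_j>0$, the suprema of $\sum_j\mu_jR_j$ over achievable rate vectors with local and global feedback are denoted by $C_{\rm loc}$ and $C_{\rm glo}$.

Clearly $C_{\rm loc}\le C_{\rm glo}$. We fix $k$, the powers $P_j>0$ and the weights, and we take $\epsilon>0$ small. The constants in $O(\cdot)$ depend only on the fixed quantities, and not on $G$, the code or $n$.

Let $\beta_j=\sqrt{1+P_j}$ and $\eta_j=\sum_l|g_{jl}|^2P_l$. Treating interference as noise gives the rates

$$R_j^0=\log\Big(1+\frac{P_j}{1+\eta_j}\Big)=\log\beta_j^2-\frac{P_j\eta_j}{\beta_j^2}+O(\epsilon^4),\tag{1}$$

and we put $C_0=\sum_j\mu_jR_j^0$. For $j\ne l$ and $|\omega|=1$, define

$$s_{jl}=g_{jl}+\bar g_{lj},\qquad w_{jl}=\frac{\mu_jg_{jl}}{\beta_j^2}+\frac{\mu_l\bar g_{lj}}{\beta_l^2},$$

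$$c_{jl}=\frac{P_jP_l}{\beta_j^2\beta_l^2-1},\qquad \kappa_{jl}(\omega)=-\frac{P_jP_l\,s_{jl}}{\beta_j\beta_l\,\omega-1}.$$

Whenever $K_{lj}=\bar K_{jl}$, we have

$$\sum_j\frac{2\mu_j}{\beta_j^2}\,\mathrm{Re}\sum_{l\ne j}\bar g_{jl}K_{jl}=\sum_{j<l}2\,\mathrm{Re}(\bar w_{jl}K_{jl}).\tag{2}$$

Both bounds are expressed through the disc

$$\mathcal D_{jl}=\{z\in\mathbb C:\ |z+c_{jl}s_{jl}|\le\beta_j\beta_l\,c_{jl}|s_{jl}|\}.$$

**Lemma 1.** As $\omega$ runs over the unit circle, $\kappa_{jl}(\omega)$ runs over the boundary of $\mathcal D_{jl}$. The maximum of $2\,\mathrm{Re}(\bar w_{jl}z)$ over $\mathcal D_{jl}$ is attained on this boundary and equals

$$\Gamma_{jl}=2c_{jl}\big(\beta_j\beta_l|w_{jl}s_{jl}|-\mathrm{Re}(\bar w_{jl}s_{jl})\big)\ge0.\tag{3}$$

If $\bar w_{jl}s_{jl}$ is real and nonnegative, then $\omega=-1$ is a maximizer and $\Gamma_{jl}=2P_jP_l\bar w_{jl}s_{jl}/(\beta_j\beta_l+1)$.

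*Proof:* Let $m=\beta_j\beta_l>1$ and $z=m\omega$. Then

$$\frac1{z-1}-\frac1{m^2-1}=\frac{z(\bar z-1)}{(z-1)(m^2-1)},$$

which has modulus $m/(m^2-1)$. A Möbius map sends a circle onto a circle, so the first claim follows. The others are obtained by maximizing a linear function over a disc. ∎

## III. Linear Code: Local Feedback

In this section, each sender stabilizes a scalar unstable system using its own receiver's output. The modulus of the unstable mode sets the rate. The phases of the modes set the correlations between the senders.

### A. Code Design

Fix $q_j>0$ and unit complex numbers $\omega_j$, and let $a_j=\sqrt{1+q_j}\,\omega_j$. The messages of user $j$ are mapped to points $\Theta_j$ of a square grid in the unit square, with spacing of order $e^{-nR_j/2}$.

1. Encoder $j$ sends $X_{j1}=\Theta_j$ and then $X_{j,i+1}=a_jX_{ji}-(q_j/\bar a_j)Y_{ji}$.
2. Decoder $j$ forms $\hat\Theta_j=(q_j/\bar a_j)\sum_{i=1}^na_j^{-i}Y_{ji}$ and chooses the nearest message point.

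Let $A=\mathrm{diag}(a_j)$, $Q=\mathrm{diag}(q_j)$ and $F=\bar A^{-1}(I-QG)$.

**Lemma 2.** Suppose that $|F|<1$, and let $K$ be the unique solution of

$$\bar AKA=(I-QG)K(I-QG)^*+Q^2.\tag{4}$$

If $K_{jj}<P_j$ for all $j$, then all rates $R_j<\log(1+q_j)$ are achievable with local feedback.

*Proof:* Since $|a_j|^2=1+q_j$, the closed loop is

$$\mathbf X_{i+1}=F\mathbf X_i-\bar A^{-1}Q\mathbf Z_i .$$

Hence $\mathsf E[\mathbf X_i\mathbf X_i^*]$ converges to $K$, uniformly in the initial points, and the power constraints hold for large $n$. Unrolling the encoder gives $\Theta_j-\hat\Theta_j=a_j^{-n}X_{j,n+1}$. By Chebyshev's inequality, decoder $j$ errs with probability at most a constant times $e^{nR_j}(1+q_j)^{-n}$. ∎

### B. Performance under Weak Interference

**Theorem 1.** For all unit complex numbers $\omega_1,\dots,\omega_k$,

$$C_{\rm loc}\ge C_0+\sum_{j<l}2\,\mathrm{Re}\big(\bar w_{jl}\,\kappa_{jl}(\bar\omega_j\omega_l)\big)-O(\epsilon^3).$$

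*Proof:* Abbreviate $\kappa_{jl}=\kappa_{jl}(\bar\omega_j\omega_l)$, and note that $\kappa_{lj}=\bar\kappa_{jl}=O(\epsilon)$. Choose

$$q_j=P_j-P_j\eta_j+2\,\mathrm{Re}\sum_{l\ne j}\bar g_{jl}\kappa_{jl}-b\epsilon^3,$$

where the constant $b>0$ is specified below. As long as $b\epsilon\le1$, we have $q_j=P_j+O(\epsilon^2)$, and none of the following error terms depends on $b$.

For small $\epsilon$, the norm $|F|$ is bounded away from one. The matrix $Q$ satisfies (4) up to $O(\epsilon)$, so $K=Q+O(\epsilon)$. The off-diagonal entries of (4) then give

$$(\bar a_ja_l-1)K_{jl}=-q_jq_l\,s_{jl}+O(\epsilon^2),$$

and therefore $K_{jl}=\kappa_{jl}+O(\epsilon^2)$. The diagonal entries give

$$K_{jj}=q_j\big(1+(GKG^*)_{jj}\big)-2\,\mathrm{Re}\sum_{l\ne j}\bar g_{jl}K_{jl}=P_j-b\epsilon^3+O(\epsilon^3),$$

where we used $(GKG^*)_{jj}=\eta_j+O(\epsilon^3)$. Thus $K_{jj}<P_j$ when $b$ is a large enough constant, and Lemma 2 applies. By (1),

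$$\log(1+q_j)=R_j^0+\frac2{\beta_j^2}\,\mathrm{Re}\sum_{l\ne j}\bar g_{jl}\kappa_{jl}-O(\epsilon^3).$$

Summing with the weights $\mu_j$ and using (2) gives the claim. ∎

## IV. Outer Bound: Global Feedback

We now show that no pair of users can gain more than $\Gamma_{jl}$, whatever the code.

**Theorem 2.**

$$C_{\rm glo}\le C_0+\sum_{j<l}\Gamma_{jl}+O\big(\epsilon^3\log(1/\epsilon)\big).$$

The proof occupies the rest of this section. We bound the rates in terms of the input correlations, and then we confine each correlation to its disc.

### A. Single-Letter Inequalities

Fix a code of length $n$ with global feedback, and let $r_j=I(M_j;Y_j^n)/n$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Write

$$(\mathbf X,\mathbf Y,\mathbf Z)=(\mathbf X_J,\mathbf Y_J,\mathbf Z_J),\qquad T=(J,\mathbf Y^{J-1}),\qquad K_{jl}=\mathsf E[X_j\bar X_l].$$

Then $X_j$ is a function of $(M_j,T)$, the noise $\mathbf Z$ is independent of $T$ and the messages, and $K_{jj}\le P_j$. For $\mathcal S\subseteq\{1,\dots,k\}$, the chain rule gives

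$$f(\mathcal S):=\frac1nI(M_{\mathcal S};\mathbf Y^n\mid M_{\mathcal S^c})=h(\mathbf Y\mid M_{\mathcal S^c},T)-k\log\pi e.$$

**Lemma 3.** For all $j\ne l$ and all $\mathcal S$,

$$r_j\le h(Y_j)-h(Y_j\mid M_j,T),\tag{5}$$

$$\sum_{j\in\mathcal S}r_j\le f(\mathcal S),\tag{6}$$

$$f(\{j,l\})\le f(\{j\})+f(\{l\}).\tag{7}$$

*Proof:* For (5), expand $I(M_j;Y_j^n)$ by the chain rule and use the fact that conditioning reduces entropy. Inequality (6) follows from the independence of the messages. For (7), let $M'$ denote the messages other than $M_j$ and $M_l$. Then

$$nf(\{j,l\})=I(M_j;\mathbf Y^n\mid M')+nf(\{l\}),$$

and by independence the first term is at most $I(M_j;\mathbf Y^n\mid M_l,M')=nf(\{j\})$. ∎

Inequality (7) is the dependence balance bound. Since $\Gamma_{jl}\ge0$, only codes with

$$\sum_j\mu_jr_j\ge C_0\tag{8}$$

need to be considered, and we assume (8) from now on. Let

$$\hat X_j=\mathsf E[X_j\mid T,(M_l)_{l\ne j}],\qquad \Xi=2(|\mathbf X|+|\mathbf Z|).$$

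**Lemma 4.** Under (8), for all $j\ne l$,

$$K_{jj}=P_j-O(\epsilon^2),\quad\|\hat X_j\|=O(\epsilon),\quad K_{jl}=O(\epsilon),\quad r_j\ge\log\beta_j^2-O(\epsilon^2).$$

Moreover, there is a number $L\ge1$ with $L^2=O(\log(1/\epsilon))$ such that

$$\mathsf E\big[\Xi^2\,1\{\Xi>L\}\big]=O(\epsilon^2).\tag{9}$$

*Proof:* See Appendix A.

For a random vector $U$, let $[U]=U\,1\{|U|\le L\}$. If $|U|,|U'|\le\Xi$, then (9) gives

$$\mathsf E\big[|U'|\,|U-[U]|\big]=O(\epsilon^2),\qquad\|U-[U]\|=O(\epsilon).\tag{10}$$

Let $\Sigma$ be a deterministic positive semidefinite matrix with $|\Sigma|=O(1)$. We call a random vector $B$ *$\Sigma$-regular given $S$* if $|B|\le\Xi$ and

$$\mathsf E\big|\mathsf E[BB^*\mid S]-\Sigma\big|+\mathsf E\big|\mathsf E[BB^{\mathsf T}\mid S]\big|=O(\epsilon).$$

The next lemma shows that a small correlation costs at least as much information as in the Gaussian case, to leading order.

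**Lemma 5.** Let $B$ be $\Sigma$-regular given $S$, and let $0\le\delta=O(\epsilon)$. Suppose that the random vector $V$ satisfies $\mathsf E[V\mid S]=0$, $\|V\|=O(\delta)$, and $|V|=O(\delta L)$ almost surely. Then

$$I(V;B\mid S)\ge2\,\mathrm{Re}\,\mathsf E[B^*V]-\mathsf E[V^*\Sigma V]-O(\delta\epsilon^2L^2).$$

*Proof:* See Appendix B.

### B. Rates in Terms of Correlations

**Lemma 6.** For every $j$,

$$r_j\le R_j^0+\frac2{\beta_j^2}\,\mathrm{Re}\sum_{l\ne j}\bar g_{jl}K_{jl}+O(\epsilon^3L^2).$$

*Proof:* Let $U=\sum_{l\ne j}g_{jl}X_l$ be the interference at receiver $j$. By Lemma 4, $\|U\|^2=\eta_j+O(\epsilon^3)$. Put

$$S=(M_j,T),\qquad B=U+Z_j,\qquad V=\sum_{l\ne j}g_{jl}\big([X_l]-\mathsf E[[X_l]\mid S]\big).$$

Since $\|U\|=O(\epsilon)$, the variable $B$ is $1$-regular given $S$. For $l\ne j$ we have $\|\mathsf E[X_l\mid S]\|\le\|\hat X_l\|=O(\epsilon)$. Together with (10), this gives $\|U-V\|=O(\epsilon^2)$.

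Now $V$ is a function of $T$ and the messages, and $Z_j$ is independent of these. Lemma 5 with $\delta=\epsilon$ yields

$$\begin{aligned}h(Y_j\mid M_j,T)-\log\pi e&=I(M_1,\dots,M_k;B\mid S)\ \ge\ I(V;B\mid S)\\&\ge\|U\|^2-\|U-V\|^2-O(\epsilon^3L^2)\\&=\eta_j-O(\epsilon^3L^2).\end{aligned}$$

On the other hand, the Gaussian bound on entropy and the concavity of the logarithm give

$$h(Y_j)-\log\pi e\le\log\mathsf E|Y_j|^2\le\log\beta_j^2+\frac1{\beta_j^2}\Big(2\,\mathrm{Re}\sum_{l\ne j}\bar g_{jl}K_{jl}+\eta_j\Big)+O(\epsilon^3).$$

Substitute both estimates into (5), and use (1) and $1-\beta_j^{-2}=P_j/\beta_j^2$. ∎

### C. The Correlation Disc

**Lemma 7.** For $j\ne l$, the distance from $K_{jl}$ to $\mathcal D_{jl}$ is $O(\epsilon^2L^2)$.

*Proof:* Let $T'$ consist of $T$ and all messages other than $M_j$ and $M_l$. Write $z=K_{jl}$.

*Step 1: An information budget.* Given $T'$, the inputs of the other users are known and can be subtracted from $\mathbf Y$. Apply the Gram–Schmidt procedure to columns $j$ and $l$ of $I+G$, in this order. Projecting on the resulting orthonormal vectors gives

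$$W_1=\lambda_1X_j+\sigma X_l+N_1,\qquad W_2=\lambda_2X_l+N_2,$$

where

$$\lambda_1,\lambda_2=1+O(\epsilon^2)\text{ are real},\qquad \sigma=s_{jl}+O(\epsilon^2).$$

Here $N_1,N_2$ are independent $\mathcal{CN}(0,1)$ variables, independent of $T$ and the messages. The remaining $k-2$ coordinates contain only independent noise. Hence

$$\begin{aligned}f(\{j,l\})&=h(W_2\mid T')+h(W_1\mid W_2,T')-2\log\pi e,\\f(\{j\})&=h(W_1\mid M_l,W_2,T')-\log\pi e,\\f(\{l\})&=h(W_1\mid M_j,T')+h(W_2\mid W_1,M_j,T')-2\log\pi e.\end{aligned}$$

With these expressions, (7) becomes

$$I(M_j,W_1;W_2\mid T')+I(M_l;W_1\mid W_2,T')\le h(W_1\mid M_j,T')-\log\pi e\le|\sigma|^2P_l.\tag{11}$$

*Step 2: Regularity.* Let $\nu_j=\mathcal{CN}(0,\beta_j^2)$. By Lemma 4,

$$\|W_1\|^2=\beta_j^2+O(\epsilon^2),\qquad\|W_2\|^2=\beta_l^2+O(\epsilon^2).$$

By (6) and Lemma 4,

$$h(W_1,W_2\mid T')\ge\log(\pi e\beta_j^2)+\log(\pi e\beta_l^2)-O(\epsilon^2).$$

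The conditional law of $(W_1,W_2)$ given $T'$ therefore has mean relative entropy $O(\epsilon^2)$ with respect to $\nu_j\otimes\nu_l$. By the chain rule, the relative entropy $\Delta$ of the law of $W_1$ given $(W_2,T')$ with respect to $\nu_j$ has mean $O(\epsilon^2)$.

We use the Donsker–Varadhan inequality

$$\mathsf E_{\rho}\,\varphi\le D(\rho\,\|\,\nu)+\log\mathsf E_{\nu}\,e^{\varphi}.\tag{12}$$

Let $\psi(w)$ be any of $|w|^2-\beta_j^2$, $\mathrm{Re}\,w^2$ and $\mathrm{Im}\,w^2$. Each has mean zero under $\nu_j$, so $\log\mathsf E_{\nu_j}e^{\pm\epsilon\psi}=O(\epsilon^2)$. By (12),

$$\epsilon\,\big|\mathsf E[\psi(W_1)\mid W_2,T']\big|\le\Delta+O(\epsilon^2).$$

Thus $W_1$ is $\beta_j^2$-regular given $(W_2,T')$, and hence also given $T'$.

Now let

$$B=\begin{pmatrix}\lambda_1X_j\\ \sigma X_l+N_1\end{pmatrix},\qquad\Sigma=\begin{pmatrix}P_j&0\\0&1\end{pmatrix},\qquad\mathbf 1=\begin{pmatrix}1\\1\end{pmatrix}.$$

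In the norm $\|\cdot\|$, the vector $B$ is within $O(\epsilon)$ of $(X_j,N_1)^{\mathsf T}$, and $W_1$ is within $O(\epsilon)$ of $X_j+N_1$. Since $N_1$ is independent of $(X_j,T')$, the regularity of $W_1$ implies that $B$ is $\Sigma$-regular given $T'$. Note also that $B$ is a function of $(M_j,W_1,T')$, that $B^*\mathbf 1=\bar W_1$, and that $\mathbf 1^*\Sigma\mathbf 1=\beta_j^2$.

*Step 3: One test vector for both informations.* Let $\delta=|z|+|\sigma|=O(\epsilon)$, and define

$$p=\frac1{\beta_l^2}\begin{pmatrix}z/P_j\\ \sigma P_l\end{pmatrix},\qquad t=\frac{z+\sigma P_l}{\beta_j^2P_l},\qquad\tilde X=X_l-\frac{P_l}{\beta_l^2}W_2,$$

$$\Phi^\circ=p\,W_2+t\,\mathbf 1\,\tilde X.$$

Both $p$ and $t$ are $O(\delta)$. Let $\Phi$ be obtained from $\Phi^\circ$ by replacing $W_2$ and $X_l$ with $[W_2]$ and $[X_l]$. Then $\Phi=V_0+V_1+\mathbf 1V_2$, where

$$V_0=\mathsf E[\Phi\mid T'],\qquad V_1=\mathsf E[\Phi\mid W_2,T']-V_0,\qquad V_2=t\big([X_l]-\mathsf E[[X_l]\mid W_2,T']\big).$$

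The vector $V_1$ is a function of $(W_2,T')$, and $V_2$ is a function of $(M_l,W_2,T')$. Apply Lemma 5 to $(V_1,B)$ given $T'$, and to $(V_2,W_1)$ given $(W_2,T')$. By data processing,

$$\begin{aligned}I(M_j,W_1;W_2\mid T')&\ge2\,\mathrm{Re}\,\mathsf E[B^*V_1]-\mathsf E[V_1^*\Sigma V_1]-O(\delta\epsilon^2L^2),\\I(M_l;W_1\mid W_2,T')&\ge2\,\mathrm{Re}\,\mathsf E[B^*\mathbf 1V_2]-\beta_j^2\|V_2\|^2-O(\delta\epsilon^2L^2).\end{aligned}$$

The three parts of $\Phi$ are martingale differences. Hence the two quadratic terms add up to at most $\mathsf E[\Phi^*\Sigma\Phi]$.

The two linear terms add up to $2\,\mathrm{Re}\,\mathsf E[B^*(\Phi-V_0)]$. Lemma 4 and (10) give $\|\mathsf E[B\mid T']\|=O(\epsilon)$ and $\|V_0\|=O(\delta\epsilon)$, so $\mathsf E[B^*V_0]=O(\delta\epsilon^2)$.

By (10), replacing $\Phi$ with $\Phi^\circ$ changes $\mathsf E[B^*\Phi]$ and $\mathsf E[\Phi^*\Sigma\Phi]$ by $O(\delta\epsilon^2)$. Combining these facts with (11), we obtain

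$$|\sigma|^2P_l\ge2\,\mathrm{Re}\,\mathsf E[B^*\Phi^\circ]-\mathsf E[\Phi^{\circ*}\Sigma\Phi^\circ]-O(\delta\epsilon^2L^2).\tag{13}$$

*Step 4: Evaluation.* By Lemma 4, up to errors $O(\epsilon^2)$,

$$\|W_2\|^2=\beta_l^2,\qquad\|\tilde X\|^2=P_l/\beta_l^2,\qquad\mathsf E[\bar W_2\tilde X]=0.$$

Up to errors $O(\delta\epsilon^2)$,

$$\mathsf E[B^*W_2]=(\bar z,\ \bar\sigma P_l),\qquad\mathsf E[\bar W_1\tilde X]=(\bar z+\bar\sigma P_l)/\beta_l^2.$$

Substituting into (13) gives

$$|\sigma|^2P_l\ge\frac{|z|^2}{P_j\beta_l^2}+\frac{|\sigma|^2P_l^2}{\beta_l^2}+\frac{|z+\sigma P_l|^2}{\beta_j^2\beta_l^2P_l}-O(\delta\epsilon^2L^2).$$

Multiply by $\beta_j^2\beta_l^2$, and write $c=c_{jl}$, so that $1/c=1+1/P_j+1/P_l$. The result is

$$|z|^2/c+2\,\mathrm{Re}(z\bar\sigma)\le P_jP_l|\sigma|^2+O(\delta\epsilon^2L^2).$$

Set $x=|z+c\sigma|$ and $y=\beta_j\beta_l\,c|\sigma|$. Completing the square gives $x^2\le y^2+O(\delta\epsilon^2L^2)$. Since $\delta=O(x+y)$, it follows that $x\le y+O(\epsilon^2L^2)$. Finally, replacing $\sigma$ with $s_{jl}$ changes $x$ and $y$ by $O(\epsilon^2)$. ∎

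*Proof of Theorem 2:* For a code satisfying (8), Lemma 6 and (2) give

$$\sum_j\mu_jr_j\le C_0+\sum_{j<l}2\,\mathrm{Re}(\bar w_{jl}K_{jl})+O(\epsilon^3L^2).$$

Since $w_{jl}=O(\epsilon)$, Lemmas 1 and 7 bound each summand by $\Gamma_{jl}+O(\epsilon^3L^2)$. The resulting bound on $\sum_j\mu_jr_j$ holds trivially for codes that violate (8), and it is uniform in $n$. By Fano's inequality, $R_j\le\liminf r_j$ along any sequence of codes with vanishing error probability. ∎

**Remark 1.** Without feedback, $X_j$ and $X_l$ are independent given $J$, so $|K_{jl}|\le\|\hat X_j\|\,\|\hat X_l\|=O(\epsilon^2)$. By Lemma 6, the weighted sum capacity without feedback is then $C_0+O(\epsilon^3\log(1/\epsilon))$. The terms $\Gamma_{jl}$ therefore measure the gain due to feedback.

## V. Two Users: Feedback Gain

With two users there is only one relative phase, and it can be chosen freely.

**Theorem 3.** For $k=2$, all positive powers and weights, and all complex cross gains, both $C_{\rm loc}$ and $C_{\rm glo}$ equal

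$$C_0+\Gamma_{12}+O\big(\epsilon^3\log(1/\epsilon)\big),$$

where $\Gamma_{12}$ is given by (3).

*Proof:* In Theorem 1, take $\omega_1=1$ and let $\omega_2$ be the maximizer from Lemma 1. The resulting lower bound matches Theorem 2. ∎

**Remark 2.** For real $G$, the real channel with unit noise variances has exactly half the capacity region of the complex channel. Indeed, two real uses simulate one complex use, and the complex channel carries two independent real codes. All our results thus hold for real channels, with a factor $1/2$.

**Example 1.** For the sum rate with $P_1=P_2=P$,

$$\Gamma_{12}=\frac{2P^2}{(1+P)(2+P)}\,|g_{12}+\bar g_{21}|^2.\tag{14}$$

The gain depends on the phase of the loop gain $g_{12}g_{21}$, and it vanishes at this order when $g_{12}=-\bar g_{21}$. Taking $g_{12}=g_{21}=g$ real gives the formula in the introduction.

### A. Comparison with the Suh–Tse Bound

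For equal powers and $g_{12}=g_{21}=g>0$, the outer bound of [2, Theorem 1] on the sum rate is

$$\max_{0\le\rho\le1}\left\{\log\Big(1+\frac{(1-\rho^2)P}{1+(1-\rho^2)g^2P}\Big)+\log\big(1+P+g^2P+2\rho gP\big)\right\}.$$

As $g\to0$, the maximizer is $\rho=g+o(g)$, and the bound equals

$$C_0+\frac{P(2+P)}{1+P}\,g^2+o(g^2).$$

By (14), the true gain is $8P^2g^2/((1+P)(2+P))$ to leading order. The ratio of the two gains is $(2+P)^2/(8P)$. It is unbounded at both low and high power, and it equals one only at $P=2$. This is exactly the point at which Kramer's curve $\mathsf{INR}=\mathsf{SNR}-\sqrt{2\,\mathsf{SNR}}$ reaches $\mathsf{INR}=0$. At every other power, the Suh–Tse bound is strictly loose for all small $g$, while the linear code is optimal to second order.

## VI. Networks: Forests and Bipartite Graphs

The *interference graph* joins users $j$ and $l$ when $g_{jl}\ne0$ or $g_{lj}\ne0$. Each edge prefers a certain relative phase, and our bounds meet when all these preferences can be satisfied at once.

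**Theorem 4.** Suppose that one of the following holds:

1. the interference graph is a forest;
2. the interference graph is bipartite, and every $\bar w_{jl}s_{jl}$ is real and nonnegative.

Then both $C_{\rm loc}$ and $C_{\rm glo}$ equal

$$C_0+\sum_{j<l}\Gamma_{jl}+O\big(\epsilon^3\log(1/\epsilon)\big).$$

*Proof:* Pairs that are not joined have $s_{jl}=0$ and contribute to neither bound. In case 1, root each tree and choose the $\omega_j$ from the root outward, so that $\bar\omega_j\omega_l$ is the maximizer of Lemma 1 on each edge $j<l$. In case 2, take $\omega_j=1$ on one side and $\omega_j=-1$ on the other. In both cases, Theorems 1 and 2 match. ∎

The sign condition in case 2 holds if the cross gains are real and nonnegative, or if $G$ is Hermitian. It also holds for arbitrary complex gains when the weights are equal and the powers are equal.

**Example 2.** Consider a bipartite network with equal powers $P$ and Hermitian $G$, such as Wyner's linear model [7] or a square grid of cells with real reciprocal gains. Its feedback sum capacity is

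$$k\log(1+P)+\frac{P^2(2-P)}{(1+P)(2+P)}\sum_{j\ne l}|g_{jl}|^2+O\big(\epsilon^3\log(1/\epsilon)\big).$$

Feedback recovers the fraction $4/(2+P)$ of the second-order loss caused by interference. For $P<2$ this fraction exceeds one.

**Remark 3.** Our bounds do not meet on every graph. Take the sum rate with equal powers, $k\ge3$, and all cross gains equal to a real number $g$. Choosing the $\omega_j$ to be the $k$-th roots of unity in Theorem 1 gives the gain

$$\frac{4kP^2g^2}{1+P}\Big(\frac1P-\frac k{(1+P)^k-1}\Big),$$

whereas Theorem 2 allows

$$\frac{4kP^2g^2}{1+P}\cdot\frac{k-1}{2+P}.$$

The ratio of these gains tends to one as $P\to0$, but to $1/(k-1)$ as $P\to\infty$. We have not determined the coefficient for this network.

## VII. Conclusion

Under weak interference, feedback acts on the rates through the correlations between the senders. We showed that each correlation is confined to an explicit disc, and that a first-order linear code with local feedback reaches every point of its boundary. This determines the weighted sum capacity of the two-user channel to second order in the cross gains, at all powers. The same holds for forests and for a large class of bipartite networks. In these cases, neither nonlinear coding nor global feedback changes the second-order term.

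The exact capacity at fixed cross gains remains open. So does the second-order term for networks with incompatible phases, where a matching converse would seem to require a constraint involving three or more users at a time.

## Appendix A. Proof of Lemma 4

Let $d_j=P_j-K_{jj}+\|\hat X_j\|^2\ge0$, so that $\|X_j-\hat X_j\|^2=P_j-d_j$. Column $j$ of $I+G$ has squared norm $1+O(\epsilon^2)$. By (6) and the Gaussian bound on entropy,

$$r_j\le f(\{j\})\le\log(1+P_j-d_j)+O(\epsilon^2)\le\log\beta_j^2-\frac{d_j}{\beta_j^2}+O(\epsilon^2).$$

By (1) and (8), we also have $\sum_j\mu_jr_j\ge\sum_j\mu_j\log\beta_j^2-O(\epsilon^2)$. Since all weights are positive, it follows that $d_j=O(\epsilon^2)$ and $r_j\ge\log\beta_j^2-O(\epsilon^2)$ for every $j$. For $j\ne l$, the input $X_j$ is a function of the variables on which $\hat X_l$ is conditioned. Hence $K_{jl}=\mathsf E[X_j\overline{\hat X_l}]=O(\epsilon)$.

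It remains to prove (9). The estimates above give $\mathsf E|Y_j|^2=\beta_j^2+O(\epsilon^2)$. By (6) with $\mathcal S=\{1,\dots,k\}$,

$$h(\mathbf Y)\ge h(\mathbf Y\mid T)\ge\sum_j\log(\pi e\beta_j^2)-O(\epsilon^2).$$

The law of $\mathbf Y$ therefore has relative entropy $O(\epsilon^2)$ with respect to $\nu=\mathcal{CN}(0,\mathrm{diag}(\beta_j^2))$.

Apply (12) to $\varphi(y)=\alpha|y|^2\,1\{|y|>\ell\}$, with $\alpha=1/(2\max_j\beta_j^2)$. This gives

$$\alpha\,\mathsf E\big[|\mathbf Y|^2\,1\{|\mathbf Y|>\ell\}\big]\le O(\epsilon^2)+\int_{|y|>\ell}e^{\alpha|y|^2}\,d\nu(y).$$

The integral is $O(\epsilon^2)$ when $\ell$ is a large enough constant multiple of $\sqrt{\log(1/\epsilon)}$. The same tail bound holds for the Gaussian vector $\mathbf Z$. Finally, $\mathbf X=(I+G)^{-1}(\mathbf Y-\mathbf Z)$, so $\Xi\le10\max(|\mathbf Y|,|\mathbf Z|)$ for small $\epsilon$. Thus (9) holds with $L=10\ell$. ∎

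## Appendix B. Proof of Lemma 5

Let $\varphi=2\,\mathrm{Re}([B]^*V)$. Then $|\varphi|=O(\delta L^2)$, which is at most one for small $\epsilon$. Let $\mathsf E'$ denote expectation under the law that keeps the distributions of $(V,S)$ and $(B,S)$, but makes $V$ and $B$ independent given $S$.

Apply (12) conditionally on $S$. Using $\log u\le u-1$, and $e^u\le1+u+u^2/2+|u|^3$ for $|u|\le1$, we obtain

$$I(V;B\mid S)\ge\mathsf E\varphi-\mathsf E'\varphi-\tfrac12\mathsf E'\varphi^2-\mathsf E'|\varphi|^3.$$

We estimate the four terms in turn.

1. By (9), $\mathsf E|B-[B]|=O(\epsilon^2/L)$. Hence $\mathsf E\varphi=2\,\mathrm{Re}\,\mathsf E[B^*V]+O(\delta\epsilon^2)$.

2. Since $\mathsf E[V\mid S]=0$, we have $\mathsf E'\varphi=0$.

3. We have $\frac12\varphi^2=|[B]^*V|^2+\mathrm{Re}\big(([B]^*V)^2\big)$. By conditional independence,
$$\tfrac12\mathsf E'\varphi^2=\mathsf E\Big[V^*\,\mathsf E\big[[B][B]^*\mid S\big]\,V\Big]+\mathrm{Re}\,\mathsf E\Big[V^{\mathsf T}\,\overline{\mathsf E\big[[B][B]^{\mathsf T}\mid S\big]}\,V\Big].$$
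By (9), truncation changes the conditional second moments of $B$ by $O(\epsilon^2)$ in mean. Regularity and the bound $|V|^2=O(\delta^2L^2)$ then give
$$\tfrac12\mathsf E'\varphi^2=\mathsf E[V^*\Sigma V]+O(\delta^2\epsilon L^2).$$

4. In particular $\mathsf E'\varphi^2=O(\delta^2)$, so $\mathsf E'|\varphi|^3=O(\delta^3L^2)$.

Since $\delta=O(\epsilon)$, all the errors are $O(\delta\epsilon^2L^2)$. ∎

## References

[1] G. Kramer, "Feedback strategies for white Gaussian interference networks," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[2] C. Suh and D. N. C. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory*, vol. 57, 2011; arXiv:1005.3338.

[3] G. Kramer, "Correction to 'Feedback strategies for white Gaussian interference networks,' and a capacity theorem for Gaussian interference channels with feedback," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

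[4] X. Shang, G. Kramer, and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[5] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[6] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[7] A. D. Wyner, "Shannon-theoretic approach to a Gaussian cellular multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[8] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, Part I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[9] L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

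[10] N. Elia, "When Bode meets Shannon: Control-oriented feedback communication schemes," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[11] E. Ardestanizadeh, P. Minero, and M. Franceschetti, "LQG control approach to Gaussian broadcast channels with feedback," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[12] A. Sahai, V. Aggarwal, M. Yuksel, and A. Sabharwal, "Capacity of all nine models of channel output feedback for the two-user interference channel," arXiv:1104.4805.

[13] L. V. Truong and H. Yamamoto, "On the capacity of symmetric Gaussian interference channels with feedback," arXiv:1501.03569.

[14] L. H. Ozarow and S. K. Leung-Yan-Cheong, "An achievable region and outer bound for the Gaussian broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

[15] A. P. Hekstra and F. M. J. Willems, "Dependence balance bounds for single-output two-way channels," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

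[16] M. Gastpar and G. Kramer, "On noisy feedback for interference channels," in *Proc. Asilomar Conf. Signals, Systems and Computers*, 2006.

[17] R. Tandon and S. Ulukus, "Dependence balance based outer bounds for Gaussian networks with cooperation and feedback," *IEEE Trans. Inf. Theory*, vol. 57, 2011; arXiv:0812.1857.

[18] E. Sula, M. Gastpar, and G. Kramer, "Sum-rate capacity for symmetric Gaussian multiple access channels with feedback," *IEEE Trans. Inf. Theory*, vol. 66, 2020; arXiv:1811.09525.
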